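\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PHItwo}{\Phi^{(2)}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\spins}{\{1,\ldots,q\}}

\title{A Short Proof of the Impossibility of Reconstruction\\
in the Degree-Corrected Stochastic Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Degree-Corrected Stochastic Block Model (DC-SBM), each of $n$ vertices
carries one of $q\ge 2$ spins and a random weight $\phi_u$ with second moment
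$\PHItwo$. The edge $uv$ appears with probability $a\phi_u\phi_v/n$ if the two
spins agree and $b\phi_u\phi_v/n$ if they differ. A theorem of Gulikers, Lelarge
and Massouli\'e states that the spins cannot be estimated better than by chance
when $(a-b)^2\PHItwo\le q(a+b)$.

We give a short, self-contained proof from the Cauchy--Schwarz inequality, the
law of large numbers and the bound $\cosh z<e^{z^2/2}$ for $z\neq0$. It covers
every $q$ and the case of equality at once, without trees, couplings or a central
limit theorem.

As by-products, $(1)$ a finite second moment is the only tail assumption needed,
and $(2)$ the weights may be revealed to the observer.
\end{abstract}

\section{Introduction}

The vertices of a network often fall into groups, and one would like to read
these groups off from the edges. The standard test case is the Stochastic Block
Model (SBM) \cite{HLL}, in which the probability of an edge depends only on the
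groups of its endpoints. When degrees are bounded on average and the groups
behave too much alike, no method does better than guessing. The degree-corrected
model \cite{KN} adds a weight to each vertex, so that members of one group can
have very different degrees. Gulikers, Lelarge and Massouli\'e \cite{GLM}
established an impossibility result for this model, and our purpose is to prove
their result in a simpler way.

The DC-SBM is the following random graph $G$ on $\{1,\ldots,n\}$. Fix $q\ge2$,
constants $a,b>0$, and a law $\nu$ on $(0,\infty)$ with
\[
\PHItwo=\int z^2\,\mathrm d\nu(z)<\infty .
\]
The spins $\sigma_i$ are uniform on $\spins$, the weights $\phi_i$ have law $\nu$,
and all these variables are independent. Given them, edges appear independently.
The edge $ij$ has probability $a\phi_i\phi_j/n$ if $\sigma_i=\sigma_j$ and
$b\phi_i\phi_j/n$ otherwise, capped at $1$. We write
$\phi=(\phi_1,\ldots,\phi_n)$ and
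\[
\lambda=\frac{(a-b)^2\,\PHItwo}{q(a+b)} .
\]
In \cite{GLM} the weights are also required to be bounded away from zero and to
satisfy $\nu([k,\infty))\le k^{-\beta}$ for large $k$, with $\beta>8$. That
setting is a special case of ours.

\subsection{Our results}

The notion of success in \cite{GLM} is the following.

\begin{definition}
An estimate $\widehat\sigma$ of the spins is \emph{positively correlated} with
$\sigma$ if, for some $\delta>0$, the probability that
$\frac1n\sum_{i}\ind{\widehat\sigma_i=\sigma_i}\ge\frac1q+\delta$ tends to $1$.
\end{definition}

The main theorem says that the graph and the spin of one vertex leave the spin of
another vertex asymptotically uniform.

\begin{theorem}\label{thm:pair}
Suppose that $(a-b)^2\PHItwo\le q(a+b)$, and pick vertices $u$ and $v$ uniformly
at random. For every $s\in\spins$, as $n\to\infty$,
\[
\PP(\sigma_u=s\mid\sigma_v,G)\overset{\PP}{\longrightarrow}\frac1q .
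\]
The same holds for $\PP(\sigma_u=s\mid\sigma_v,G,\phi)$.
\end{theorem}

Reconstruction is then impossible, even if the estimate is scored after the most
favourable renaming of the spins.

\begin{theorem}\label{thm:recon}
Suppose that $(a-b)^2\PHItwo\le q(a+b)$, and let $\widehat\sigma\in\spins^n$ be
any function of $(G,\phi)$. Then
\[
\max_{\rho}\ \frac1n\sum_{i=1}^n\ind{\widehat\sigma_i=\rho(\sigma_i)}
\overset{\PP}{\longrightarrow}\frac1q ,
\]
where $\rho$ ranges over the permutations of $\spins$. In particular,
$\widehat\sigma$ is not positively correlated with $\sigma$.
\end{theorem}

These statements contain Theorems 1.2 and 1.3 of \cite{GLM}.

\subsection{General proof idea}

Give the observer the weights and all the spins, except that spins $1$ and $2$ are
not told apart. What remains hidden is a sign at about $2n/q$ vertices. Draw two
independent samples of these signs from the posterior, and let $M$ be their
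weighted overlap, normalised as in \eqref{eq:M}. It suffices to show that $M\to0$.

One application of Cauchy--Schwarz replaces the two posterior samples by two
samples from the prior, at the price of a factor $e^{nM^2/2+o(n)}$. Under the
prior, $nM$ is a sum of independent weighted signs. Since
$\cosh z<e^{z^2/2}$, the chance that $M$ lies near a given $t\ne0$ decays at an
exponential rate \emph{strictly} larger than $t^2/2$. This outweighs the price,
so $M$ stays away from every $t\neq0$.

\subsection{Background}\label{ssec:background}

For the ordinary SBM ($\phi_i\equiv1$) with $q=2$, the threshold $\lambda=1$ was
predicted in \cite{DKMZ}. Mossel, Neeman and Sly \cite{MNS} proved impossibility
for $\lambda\le1$ by reducing to broadcasting on trees \cite{EKPS}, and
\cite{Mas,MNS2} gave algorithms for $\lambda>1$. The proof in \cite{GLM} extends
the tree method, using \cite{MP} for general $q$. We know of no other proof of
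Theorem~\ref{thm:pair} in the generality of \cite{GLM}. The condition
$\lambda\le1$ is sharp for $q=2$ and bounded weights \cite{GLM2}. It is not sharp
in general for $q\ge3$; see \cite{GP,MSS,OAI} for the ordinary SBM.

The work closest to ours is the second moment approach of Neeman and Netrapalli
\cite{NN} and of Banks, Moore, Neeman and Netrapalli \cite{BMNN}. Its simplest
form known to us is that of Wu and Xu \cite[Section 3.1 and Appendix B]{WX}, for
$q=2$, unit weights and $\lambda<1$. From this line of work, and from the
contiguity proof in \cite{MNS}, we take the use of Cauchy--Schwarz against a
reference graph and the product formula \eqref{eq:product}. A related reduction,
again with a strict inequality, appears in \cite{GHL}. Information percolation
\cite{AB,PW} also gives short proofs, but for the SBM with $q=2$ the bound in
\cite{PW} requires $(\sqrt a-\sqrt b)^2<1$ and so misses the threshold.

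Our other ingredients have precedents too. Revealing part of the spins is the
usual genie argument, and we do not claim the restriction to two classes as new;
compare the treatment of $q$ communities in \cite{PW}. The overlap of two samples
is a standard tool from spin glass theory \cite{GM,CEJKK}, and exponential overlap
bounds for a planted Ising model appear in \cite{BHLLR}. Comparing a planted and
a null model up to factors $e^{o(n)}$ is the idea of the planting trick
\cite{AC}; see \cite{BMVVX} for Gaussian observations. The linearisation in
Section~\ref{ssec:overlap} is the textbook upper bound for the Curie--Weiss model
\cite{Ellis}. Our contribution is the short route through these ideas. The proofs
below use no result from any of the works cited.

\subsection{Outline and differences with earlier proofs}

Section~\ref{sec:two} contains a general inequality for two posterior samples.
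Section~\ref{sec:overlap} applies it to the DC-SBM, and Section~\ref{sec:final}
deduces the two theorems by symmetry.

The proof in \cite{GLM} has three parts: a non-reconstruction theorem on trees, a
coupling of weighted neighbourhoods with a branching process, and an approximate
Markov property of the posterior. None of them is needed here. Their tree
statement (Theorem 2.6) is formulated for $\lambda<1$, whereas $\lambda=1$ needs
no separate treatment below.

The argument of \cite{BMNN,WX} compares second moments that must agree up to
$o(1)$. It therefore evaluates their limit, using a central limit theorem and
uniform integrability. For two communities this limit is
$e^{-\lambda/2-\lambda^2/4}/\sqrt{1-\lambda}$ \cite{MNS}, which is infinite at
$\lambda=1$. We use only the part of the second moment where the overlap is away
from zero, and that part is exponentially small for all $\lambda\le1$. Thus there
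is no limit to evaluate, errors of size $e^{o(n)}$ are harmless, and the law of
large numbers is enough to handle the weights.

\section{Two samples from a posterior}\label{sec:two}

Let $\cX$ and $\cG$ be finite sets. Draw $X$ from a law $\pi$ on $\cX$ and, given
$X=x$, draw $G$ from a law $P_x$ on $\cG$. Let $X'$ be a second sample from the
posterior: given $G$, the variables $X$ and $X'$ are independent and have the same
law.

\begin{lemma}\label{lem:CS}
Let $Q$ be a strictly positive probability law on $\cG$, and put
$K(x,x')=\sum_{g}P_x(g)P_{x'}(g)/Q(g)$. For every $A\subset\cX\times\cX$,
\[
\PP\big((X,X')\in A\big)^2\le\sum_{(x,x')\in A}\pi(x)\pi(x')\,K(x,x') .
\]
\end{lemma}

\begin{proof}
Let $P$ be the law of $G$, and let $h(g)=\PP((X,X')\in A\mid G=g)$, with $h(g)=0$
if $P(g)=0$. By Cauchy--Schwarz and $h^2\le h$,
\[
\Big(\sum_g P(g)h(g)\Big)^2\le\sum_g\frac{P(g)^2h(g)^2}{Q(g)}
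\le\sum_g\frac{P(g)^2h(g)}{Q(g)} .
\]
Bayes' formula gives
$P(g)^2h(g)=\sum_{(x,x')\in A}\pi(x)\pi(x')P_x(g)P_{x'}(g)$.
\end{proof}

\section{Vanishing of the overlap}\label{sec:overlap}

From now on $\lambda\le1$. We take the spins and weights for all $n$ from one
i.i.d.\ sequence $(\sigma_i,\phi_i)_{i\ge1}$. The revealed information is the
$\sigma$-field $\cF$ generated by $(\max(\sigma_i,2),\phi_i)_{i\ge1}$. Put
\[
X_i=\ind{\sigma_i=1}-\ind{\sigma_i=2},
\qquad
w_i=\sqrt{\frac{q}{2\PHItwo}}\;\phi_i\,|X_i| .
\]
The $w_i$ are i.i.d., $\cF$-measurable, and satisfy $\EE[w_i^2]=1$. Given $\cF$,
the vector $X=(X_1,\ldots,X_n)$ has independent coordinates: a uniform sign where
$w_i>0$, and zero elsewhere. Call this law $\pi$ and its support $\cX$.

Let $X'$ be a conditionally independent copy of $X$ given $(G,\cF)$. The overlap is
\begin{equation}\label{eq:M}
M=M(X,X'),\qquad\text{where}\quad M(x,x')=\frac1n\sum_{i=1}^n w_ix_ix_i' .
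\end{equation}
The goal of this section is the following.

\begin{theorem}\label{thm:overlap}
$\EE[M^2]\to0$ as $n\to\infty$.
\end{theorem}

We prove it by applying Lemma~\ref{lem:CS} conditionally on $\cF$, so we first
bound the kernel $K$.

\subsection{The kernel}

Since $\PHItwo<\infty$, the strong law of large numbers gives, almost surely,
\begin{equation}\label{eq:lln}
\frac1n\sum_{i=1}^n w_i^2\to1
\qquad\text{and}\qquad
\frac1n\max_{i\le n}\phi_i^2\to0 .
\end{equation}
Condition on a realisation of $\cF$ satisfying \eqref{eq:lln}, and take $n$ so
large that all edge probabilities lie in $(0,1)$. Let $P_x$ be the law of $G$
given $X=x$, and let $p_{ij}=\PP(ij\in G\mid\cF)$. Under $P_x$ the edges are
independent, and $ij$ is present with probability
\[
p_{ij}+\frac{(a-b)\phi_i\phi_j}{2n}\,x_ix_j .
\]
Indeed, if $x_ix_j\neq0$ then $p_{ij}=(a+b)\phi_i\phi_j/(2n)$, and if $x_ix_j=0$
then $\cF$ determines whether $\sigma_i=\sigma_j$. For $Q$ we take the law of the
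graph in which each edge $ij$ is present independently with probability $p_{ij}$.

\begin{lemma}\label{lem:kernel}
Almost surely, and uniformly in $x,x'\in\cX$,
\[
K(x,x')\le\exp\Big(\frac n2\,M(x,x')^2+o(n)\Big).
\]
\end{lemma}

\begin{proof}
The sum defining $K$ factorises over the pairs $i<j$. Each factor is positive and
has the form
\[
\frac{(p+d)(p+d')}{p}+\frac{(1-p-d)(1-p-d')}{1-p}=1+\frac{dd'}{p(1-p)} .
\]
Write $y_i=x_ix_i'$. Since
$\frac{(a-b)^2}{2(a+b)}\phi_i\phi_j=\lambda w_iw_j$ whenever $y_iy_j\ne0$, we get
\begin{equation}\label{eq:product}
K(x,x')=\prod_{i<j}\Big(1+\frac{\lambda\,w_iw_j\,y_iy_j}{n(1-p_{ij})}\Big).
\end{equation}
By \eqref{eq:lln}, $\varepsilon_n:=\max_{i<j}p_{ij}/(1-p_{ij})\to0$. Using
$1+z\le e^z$ and $0\le\lambda\le1$,
\[
\log K(x,x')
\le\frac\lambda n\sum_{i<j}w_iw_jy_iy_j+\frac{\varepsilon_n}{n}\sum_{i<j}w_iw_j
\le\frac n2\,M(x,x')^2+\frac{\varepsilon_n}{2}\sum_{i=1}^n w_i^2 .
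\]
The last term is $o(n)$ by \eqref{eq:lln}.
\end{proof}

\subsection{Excluding non-zero overlaps}\label{ssec:overlap}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Fix $t\ne0$. Because $\log\cosh z<z^2/2$ for $z\neq0$ and $\EE[w_1^2]=1$,
\[
\gamma:=\frac{t^2}{2}-\EE[\log\cosh(tw_1)]>0 .
\]
Let $I_t=(t-\sqrt\gamma,\,t+\sqrt\gamma)$. For $m\in I_t$,
\[
\frac{m^2}{2}=tm-\frac{t^2}2+\frac{(m-t)^2}{2}\le tm-\frac{t^2}2+\frac\gamma2 .
\]
Apply Lemma~\ref{lem:CS} with $A=\{(x,x'):M(x,x')\in I_t\}$, insert
Lemma~\ref{lem:kernel} and this inequality, and then extend the sum to all pairs.
Almost surely,
\begin{align*}
\PP(M\in I_t\mid\cF)^2
&\le e^{n(\gamma-t^2)/2+o(n)}\sum_{x,x'}\pi(x)\pi(x')\,e^{t\sum_i w_ix_ix_i'}\\
&=e^{n(\gamma-t^2)/2+o(n)}\prod_{i=1}^n\cosh(tw_i)
\;=\;e^{-n\gamma/2+o(n)},
\end{align*}
where the last step is the strong law for the variables $\log\cosh(tw_i)$. By
bounded convergence, $\PP(M\in I_t)\to0$.

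For any $\delta>0$, finitely many of the intervals $I_t$ cover the compact set
$\{\delta\le|m|\le2\}$. Moreover $M^2\le\frac1n\sum_{i}w_i^2$, and this average
tends to $1$ in $L^1$ by the law of large numbers. Hence $\PP(|M|>2)\to0$ and
$M^2$ is uniformly integrable. So $M\to0$ in probability and in $L^2$.
\end{proof}

\section{No pair correlation in the DC-SBM}\label{sec:final}

The model is invariant under permuting the vertices and under renaming the spins.
The second symmetry gives $\PP(\sigma_i=s\mid G,\phi)=1/q$ for all $i$ and $s$.
Both theorems will follow from the corresponding statement for two vertices.

\begin{lemma}\label{lem:pair}
For all $s,s'\in\spins$, we have
$\PP(\sigma_1=s,\sigma_2=s'\mid G,\phi)\to q^{-2}$ in $L^1$.
\end{lemma}

\begin{proof}
Let $c_{ij}=\EE[X_iX_j\mid G,\cF]$, which vanishes unless $w_iw_j>0$. As $X$ and
$X'$ are i.i.d.\ given $(G,\cF)$,
\[
\EE[M^2]=\frac1{n^2}\sum_{i,j}\EE\big[w_iw_jc_{ij}^2\big]
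\ge\frac{n-1}{n}\cdot\frac{q}{2\PHItwo}\,\EE\big[\phi_1\phi_2\,c_{12}^2\big].
\]
The variable $\phi_1\phi_2$ is positive and does not depend on $n$. So
Theorem~\ref{thm:overlap} gives $c_{12}\to0$ in probability, and then in $L^1$
because $|c_{12}|\le1$. By Jensen's inequality, $\EE[X_1X_2\mid G,\phi]\to0$ in
$L^1$.

By the spin symmetry, $\PP(\sigma_1=s,\sigma_2=s'\mid G,\phi)$ takes one value
$r$ for all $s=s'$ and one value $r'$ for all $s\ne s'$. Thus
$\EE[X_1X_2\mid G,\phi]=2(r-r')$, and $r-r'\to0$ in $L^1$. The average of these
$q^2$ probabilities is $q^{-2}$, so $q^{-2}$ lies between $r$ and $r'$. The claim
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Since $\PP(u=v)=1/n$, the vertex symmetry lets us take $u=1$ and $v=2$. On the
event $\{\sigma_2=s'\}$,
\[
\PP(\sigma_1=s\mid\sigma_2,G,\phi)=q\,\PP(\sigma_1=s,\sigma_2=s'\mid G,\phi).
\]
By Lemma~\ref{lem:pair}, $\PP(\sigma_1=s\mid\sigma_2,G,\phi)\to1/q$ in $L^1$.
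Taking conditional expectations given $(\sigma_2,G)$ preserves convergence in
$L^1$ and removes the weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recon}]
For $s,k\in\spins$ put
\[
Z_{s,k}=\frac1n\sum_{i=1}^n\ind{\widehat\sigma_i=k}\Big(\ind{\sigma_i=s}-\frac1q\Big).
\]
Expand the square and condition on $(G,\phi)$, which determines $\widehat\sigma$.
By Lemma~\ref{lem:pair},
\[
\EE[Z_{s,k}^2]\le\frac1n+
\EE\big|\PP(\sigma_1=s,\sigma_2=s\mid G,\phi)-q^{-2}\big|\to0 .
\]
For each of the finitely many permutations $\rho$, we have
$\frac1n\sum_i\ind{\widehat\sigma_i=\rho(\sigma_i)}-\frac1q=\sum_sZ_{s,\rho(s)}$,
and this tends to $0$ in probability.
\end{proof}

\end{document}
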